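# A short proof of the presentation of the invariants of two 3×3 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aslaksen, Drensky and Sadikova presented the algebra of conjugation invariants of two $3\times3$ matrices by eleven generators and one explicit relation. Their proof uses Teranishi's structure theorem and a computer verification. We prove the whole statement from scratch and by hand. When one matrix is diagonal, two Vandermonde systems give the generators and show that there is exactly one relation. Solving the same systems at the cube roots of unity gives the relation.

## 1. Introduction

Let $K$ be a field of characteristic $0$. Let $C_{32}$ be the algebra of polynomial functions of two $3\times3$ matrices $X,Y$ that are invariant under simultaneous conjugation by $GL_3(K)$. Put $x=X-\frac13\operatorname{tr}(X)I$, $y=Y-\frac13\operatorname{tr}(Y)I$, and

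$$a=\operatorname{tr}x^2,\qquad b=\operatorname{tr}xy,\qquad c=\operatorname{tr}y^2,$$

$$p=\operatorname{tr}x^3,\qquad q=\operatorname{tr}x^2y,\qquad r=\operatorname{tr}xy^2,\qquad s=\operatorname{tr}y^3,$$

$$v=\operatorname{tr}(x^2y^2)-\operatorname{tr}(xyxy),\qquad w=\operatorname{tr}(x^2y^2xy)-\operatorname{tr}(y^2x^2yx).$$

Define also

$$u=ac-b^2,\qquad D=\begin{vmatrix}a&b&c\\ p&q&r\\ q&r&s\end{vmatrix},\qquad E=(ps-qr)^2-4(pr-q^2)(qs-r^2),$$

$$\begin{aligned}F={}&5(a^3s^2+c^3p^2)-30b(a^2rs+c^2pq)\\&+3(ac+4b^2)\big[a(2qs+3r^2)+c(2pr+3q^2)\big]-2b(3ac+2b^2)(ps+9qr).\end{aligned}$$

**Theorem** (Aslaksen–Drensky–Sadikova [1, Theorem 1.2]). *The algebra $C_{32}$ is generated by $\operatorname{tr}X,\operatorname{tr}Y,a,b,c,p,q,r,s,v,w$, subject to the single defining relation*

$$w^2=\frac{u^3-6u^2v+9uv^2-4v^3}{27}+\frac4{15}uD+\frac1{90}F-\frac23vD-\frac13E. \tag{1}$$

The elements called $w_1,w_2,w_3',w_3'',w_4,w_5,w_6,w_7$ in [1] are, in this order, $u^3,u^2v,uD,F,uv^2,vD,E,v^3$.

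### Previous work

Teranishi [9] found eleven generators of $C_{32}$. He proved that it is a free module of rank two over a polynomial ring on ten of them, and gave its Hilbert series. Nakamoto [7] found a very long defining relation, valid over $\mathbb Z$. The proof in [1] obtains generation from Teranishi's theorem, checks (1) with Maple, and uses Teranishi's Hilbert series to exclude further relations.

Domokos and Drensky [2] derived a defining relation, in other generators, from the semi-invariants of three $3\times3$ matrices. They use a structure theorem for those semi-invariants, Aronhold's invariants of ternary cubics, and a small computer calculation. Normatov and Turdibaev [8] rewrote (1) compactly using the equations of the Calogero–Moser space, and verified the equivalence by computer algebra. García-Martínez, Normatov and Turdibaev [4] obtained the relation from the Poisson bracket on the trace algebra induced by the necklace Lie algebra. For this last description I rely on the account in [3].

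### What is new

The theorem is known, and the contribution is its proof, which is simpler in two respects.

1. **It assumes no theorem about matrix invariants.** It does not use Teranishi's theorem, or even the fact that traces generate the invariants. It needs no Hilbert series, Cohen–Macaulay property, decomposition of representations or Poisson structure.
2. **It needs no computer.** The relation comes from expanding one square, and the calculation is written out in full.

Several ingredients are familiar. Diagonalizing $x$ is standard and is also done in [1]. The description of torus invariants by cycles is the elementary case of [6]. The commutator formulas for $v,w$ appear in [8], and the formula for $w$ in (5) is an algebraic form of Jarlskog's [5]. The $SL_2$-symmetry of (1) is how the authors of [1] discovered it. The facts about binary forms in Section 4 are classical.

### Two reductions

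Since $K$ is infinite, invariance of a polynomial amounts to linear equations over $\mathbb Q$ on its coefficients. So forming $C_{32}$ commutes with field extension, and we may assume that $K$ is algebraically closed.

Conjugation respects the splitting of a matrix into its scalar and traceless parts. So $C_{32}$ is the polynomial ring $C[\operatorname{tr}X,\operatorname{tr}Y]$, where $C$ is the algebra of invariants of traceless pairs $(x,y)$. It remains to present $C$.

## 2. Two Vandermonde systems

Let $V$ be the space of traceless pairs with $x=\operatorname{diag}(x_1,x_2,x_3)$ and $y=(y_{ij})$. For $\{i,j,k\}=\{1,2,3\}$ put

$$d_i=y_{ii},\qquad m_i=y_{jk}y_{kj},\qquad \alpha=y_{12}y_{23}y_{31},\qquad \beta=y_{21}y_{32}y_{13},\qquad \sigma=\alpha+\beta.$$

Then $\alpha\beta=m_1m_2m_3$. As coordinates on $V$ we take $x_1,x_2,d_1,d_2$ and the six $y_{ij}$ with $i\ne j$.

Let $\Delta=(x_1-x_2)(x_2-x_3)(x_3-x_1)$. The characteristic polynomial of $x$ is $t^3-\frac a2t-\frac p3$, so its discriminant is $\Delta^2=\frac12(a^3-6p^2)$.

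**Lemma 1.** *On $V$ we have*

$$\sum d_i=0,\qquad \sum x_id_i=b,\qquad \sum x_i^2d_i=q, \tag{2}$$

$$\sum m_i=\frac{c-\sum d_i^2}{2},\qquad \sum x_im_i=\sum x_id_i^2-r,\qquad \sum x_i^2m_i=\frac{2a\sum m_i-v}{3}, \tag{3}$$

$$\sigma=\frac s3-d_1d_2d_3+\sum d_im_i, \tag{4}$$

$$w=\Delta(\alpha-\beta),\qquad\text{and hence}\qquad w^2=\Delta^2(\sigma^2-4m_1m_2m_3). \tag{5}$$

*Proof.* Equations (2) are immediate. The first two equations of (3) follow from $(y^2)_{ii}=d_i^2+m_j+m_k$ and $x_j+x_k=-x_i$. Equation (4) is the expansion of $\det y=s/3$.

Put $z=xy-yx$. Cyclicity of the trace gives

$$v=-\tfrac12\operatorname{tr}z^2,\qquad w=\tfrac13\operatorname{tr}z^3. \tag{6}$$

Since $z_{ij}=(x_i-x_j)y_{ij}$, we obtain (5) and $v=\sum(x_j-x_k)^2m_i$. Substituting $(x_j-x_k)^2=2a-3x_i^2$ gives the last equation of (3). ∎

Both (2) and (3) are Vandermonde systems with determinant $\Delta$. Once $\Delta$ is inverted, we can therefore solve (2)–(4) successively for the $d_i$, the $m_i$ and $\sigma$.

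## 3. The generators

Let $P=K[a,b,c,p,q,r,s,v]\subseteq C$.

**Proposition 2.** *The eight generators of $P$ are algebraically independent, and $C$ is a free $P$-module with basis $1,w$.*

*Proof.* Inside the domain $K[V][\Delta^{-1}]$ consider the subrings

$$\Lambda=K[x_1,x_2,\Delta^{-1}],\qquad A=\Lambda[b,c,q,r,s,v].$$

Note that $a,p\in\Lambda$. By Lemma 1, $A$ contains the $d_i$, the $m_i$, $\sigma$ and $w^2$. Hence $A+Aw$ is a ring, and it contains $\alpha,\beta=\frac12(\sigma\pm w/\Delta)$.

*Step 1: independence.* The eight functions $x_1,x_2,d_1,d_2,\alpha,m_1,m_2,m_3$ are algebraically independent, because each involves a coordinate absent from its predecessors. Since $\alpha^2-\sigma\alpha+m_1m_2m_3=0$, they are all algebraic over $K(x_1,x_2,b,c,q,r,s,v)$. So the eight generators of this field are also algebraically independent.

Thus $A$ is a polynomial ring over $\Lambda$ in $b,c,q,r,s,v$. The elements $a,p$ of $\Lambda$ are algebraically independent, as they take arbitrary values on $V$. This proves the first assertion.

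Transposing $y$ fixes $A$ pointwise and negates $w\neq0$. So $1,w$ are linearly independent over $A$, and hence over $P$.

*Step 2: generation up to a denominator.* Let $f\in C$. Conjugation by $\operatorname{diag}(t_1,t_2,t_3)$ preserves $V$ and multiplies $y_{ij}$ by $t_i/t_j$. It fixes $f|_V$, so it fixes every monomial of $f|_V$.

Regard each factor $y_{ij}$ of such a monomial, with $i\ne j$, as an arrow $i\to j$. Invariance says that every vertex has as many incoming as outgoing arrows. The arrows therefore split into simple cycles, and the simple cycles are $m_1,m_2,m_3,\alpha,\beta$. Hence $f|_V\in A+Aw$.

By Step 1, $f|_V$ is uniquely a polynomial over $\Lambda$ in $b,c,q,r,s,v,w$, of degree at most one in $w$. Conjugation by permutation matrices permutes the $x_i$, while fixing $f$ and these seven functions. By uniqueness, the coefficients in $\Lambda$ are symmetric in $x_1,x_2,x_3$. After multiplication by a power of $\Delta^2$ they become symmetric polynomials, that is, polynomials in $a$ and $p$. Thus, for some $n\ge0$,

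$$(a^3-6p^2)^nf=f_0+f_1w\qquad\text{with } f_0,f_1\in P \tag{7}$$

holds on $V$. Both sides are invariant and diagonalizable matrices are Zariski dense, so (7) holds for all traceless pairs.

*Step 3: removing the denominator.* Interchanging $x$ and $y$ preserves $C$ and $P$ and negates $w$. So we also have, for some $l\ge0$,

$$(c^3-6s^2)^lf=g_0+g_1w\qquad\text{with } g_0,g_1\in P.$$

Comparing with (7) gives

$$(c^3-6s^2)^lf_i=(a^3-6p^2)^ng_i\qquad(i=0,1).$$

In the polynomial ring $P$, the elements $a^3-6p^2$ and $c^3-6s^2$ involve disjoint sets of variables, so they are coprime. Hence $(a^3-6p^2)^n$ divides $f_0$ and $f_1$, and (7) gives $f\in P+Pw$. ∎

## 4. The relation

Let $\omega$ be a primitive cube root of unity, and put $\Omega=\operatorname{diag}(1,\omega,\omega^2)$.

**Lemma 3.** *It suffices to prove (1) for traceless pairs with $x=\Omega$ and $c=0$.*

*Proof.* Let $SL_2(K)$ act by linear substitutions of $x$ and $y$. We first check that both sides of (1) are invariant.

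The action fixes $xy-yx$, so it fixes $v$ and $w$ by (6). It acts by a unimodular change of the variables $\xi,\eta$ on the binary forms

$$\varphi=\operatorname{tr}\big((\xi x+\eta y)^2\big)=a\xi^2+2b\xi\eta+c\eta^2,$$

$$\psi=\operatorname{tr}\big((\xi x+\eta y)^3\big)=p\xi^3+3q\xi^2\eta+3r\xi\eta^2+s\eta^3.$$

By the chain rule, it acts in the same way on the Hessian

$$h=\tfrac1{36}(\psi_{\xi\xi}\psi_{\eta\eta}-\psi_{\xi\eta}^2)=(pr-q^2)\xi^2+(ps-qr)\xi\eta+(qs-r^2)\eta^2.$$

The apolar pairing of binary forms of degree $n$ is

$$\Big\langle\sum\lambda_i\xi^{n-i}\eta^i,\ \sum\mu_i\xi^{n-i}\eta^i\Big\rangle=\sum(-1)^i\binom ni^{-1}\lambda_i\mu_{n-i}.$$

It is $SL_2$-invariant, because $\langle\ell_1^n,\ell_2^n\rangle=\det(\ell_1,\ell_2)^n$ for linear forms $\ell_1,\ell_2$, and $n$-th powers span all forms of degree $n$. Now

$$u=\tfrac12\langle\varphi,\varphi\rangle,\qquad D=\langle\varphi,h\rangle,\qquad E=-2\langle h,h\rangle,\qquad F=5\langle\varphi^3,\psi^2\rangle.$$

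The last equality is read off term by term from the coefficient lists

$$\begin{aligned}\varphi^3&:\quad a^3,\ \ 6a^2b,\ \ 3a(ac+4b^2),\ \ 4b(3ac+2b^2),\ \ 3c(ac+4b^2),\ \ 6bc^2,\ \ c^3;\\ \psi^2&:\quad p^2,\ \ 6pq,\ \ 3(2pr+3q^2),\ \ 2(ps+9qr),\ \ 3(2qs+3r^2),\ \ 6rs,\ \ s^2.\end{aligned}$$

So both sides of (1) are $SL_2$-invariant.

Consider the pairs for which $\varphi$ has two distinct zeros in $\mathbb P^1$, neither of them a zero of $\psi$. They form a Zariski open set. It contains $(\Omega,\Omega^2)$, where $\varphi=6\xi\eta$ and $\psi=3\xi^3+3\eta^3$, so it is dense. It suffices to prove (1) on this set.

For such a pair, use $SL_2$ to move the zeros of $\varphi$ to $(1:0)$ and $(0:1)$. Then $a=c=0$ and $p\ne0$. Replacing $(x,y)$ by a suitable $(tx,t^{-1}y)$ makes $p=3$. Now $x$ has characteristic polynomial $t^3-1$, so it is conjugate to $\Omega$. ∎

**Proposition 4.** *Relation (1) holds in $C$.*

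*Proof.* Let $x=\Omega$ and $c=0$. Then $a=0$, $p=3$ and $\Delta^2=-27$. Write

$$(b,q,r,s)=3(B,Q,R,S),\qquad v=-9M,\qquad N=Q^2-R,\qquad T=S-QR.$$

We have $x_i^3=1$ and $\sum x_i=\sum x_i^2=0$. So the solution of (2) is

$$d_i=Qx_i+Bx_i^2.$$

Then $d_i^2=2BQ+B^2x_i+Q^2x_i^2$, and the three right sides in (3) are $-3BQ$, $3N$, $3M$. So the solution of (3) is

$$m_i=-BQ+Mx_i+Nx_i^2.$$

The factorization $\prod_i(\lambda+\mu x_i+\nu x_i^2)=\lambda^3+\mu^3+\nu^3-3\lambda\mu\nu$ and equation (4) give

$$m_1m_2m_3=M^3+N^3-B^3Q^3+3BQMN,$$

$$\sigma=S-(B^3+Q^3)+3(BM+QN)=G-L,$$

where

$$G=S-3QR+2Q^3=T+2QN,\qquad L=B^3-3BM.$$

Substitute into (5) and use $-2GL=6BMG-2B^3G$:

$$-\frac{w^2}{27}=(L^2-4M^3)+(G^2-4N^3)+6BM(G-2QN)-2B^3(G-2Q^3).$$

Equivalently,

$$w^2=-27(L^2-4M^3)-27(G^2-4N^3)-162\,BMT+54\,B^3(S-3QR). \tag{8}$$

On the other hand, the definitions in Section 1 give

$$u=-9B^2,\quad D=-27BT,\quad E=81\big(T^2+4N(QS-R^2)\big),\quad F=-972B^3(S+9QR).$$

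From $G=T+2QN$ and $Q^2-N=R$ we get

$$G^2-4N^3=T^2+4N(QT+RN)=T^2+4N(QS-R^2)=E/81.$$

The four terms of (8) are therefore

$$\begin{aligned}
-27(L^2-4M^3)&=-27(B^6-6B^4M+9B^2M^2-4M^3)=\tfrac1{27}(u^3-6u^2v+9uv^2-4v^3),\\
-27(G^2-4N^3)&=-\tfrac13E,\\
-162\,BMT&=-\tfrac23vD,\\
54\,B^3(S-3QR)&=\tfrac{324}5B^3(S-QR)-\tfrac{54}5B^3(S+9QR)=\tfrac4{15}uD+\tfrac1{90}F.
\end{aligned}$$

Their sum is the right side of (1), and Lemma 3 finishes the proof. ∎

## 5. Proof of the theorem

Let $\Phi\in P$ be the right side of (1), and let $W$ be an indeterminate. By Proposition 4, $W\mapsto w$ defines a homomorphism of $P$-algebras

$$P[W]/(W^2-\Phi)\longrightarrow C.$$

By Proposition 2, it sends the $P$-basis $1,W$ to the $P$-basis $1,w$, so it is an isomorphism. By the same proposition, $P$ is the polynomial ring on $a,b,c,p,q,r,s,v$. Adjoining the free variables $\operatorname{tr}X$ and $\operatorname{tr}Y$ gives the stated presentation of $C_{32}$. ∎

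## References

1. H. Aslaksen, V. Drensky, L. Sadikova, *Defining relations of invariants of two 3×3 matrices*, J. Algebra 298 (2006), 41–57; arXiv:math/0405389.
2. M. Domokos, V. Drensky, *Defining relation for semi-invariants of three by three matrix triples*, arXiv:1101.3178.
3. F. Eshmatov, X. García-Martínez, R. Turdibaev, *Noncommutative Poisson structure and invariants of matrices*, Adv. Math. 469 (2025), 110212; arXiv:2402.06909.
4. X. García-Martínez, Z. Normatov, R. Turdibaev, *The ring of invariants of pairs of 3×3 matrices*, J. Algebra 603 (2022), 201–212.
5. C. Jarlskog, *Commutator of the quark mass matrices in the standard electroweak model and a measure of maximal CP nonconservation*, Phys. Rev. Lett. 55 (1985), 1039–1042.
6. L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990), 585–598.
7. K. Nakamoto, *The structure of the invariant ring of two matrices of degree 3*, J. Pure Appl. Algebra 166 (2002), 125–148.
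8. Z. Normatov, R. Turdibaev, *Calogero–Moser spaces and the invariants of two matrices of degree 3*, arXiv:2107.01945.
9. Y. Teranishi, *The ring of invariants of matrices*, Nagoya Math. J. 104 (1986), 149–161.
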